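\documentclass[12pt]{article}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newtheorem{con}[thm]{Conjecture}
\newcommand{\proof}{\noindent{\it Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\di}{{\rm d}}
\newcommand{\edim}{{\rm edim}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{\bf On the metric and edge metric dimensions of a graph and its spanning subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every connected spanning subgraph $H$ of a graph $G$ satisfies
$$\max\{\dim(G),\edim(G)\}\le \min\{\dim(H),\edim(H)\}+c(G),$$
where $c(G)$ is the cyclomatic number of $G$. The case $H=G$ confirms the conjecture $|\dim(G)-\edim(G)|\le c(G)$ of Sedlar and \v{S}krekovski (2021). The case where $H$ is a spanning tree answers a question of Bousquet, Deschamps, Parreau and Pelayo. Both bounds are sharp. We also settle the remaining case of the conjectured bound $L(G)+2c(G)$ for the two dimensions.

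\medskip
\noindent {\em Keywords:} Metric dimension; Edge metric dimension; Cyclomatic number; Spanning tree

\medskip
\noindent {\em 2020 MSC:} 05C12; 05C38
\end{abstract}

\section{Introduction}

All graphs below are finite, simple and connected. The {\em elements} of a graph $G$ are its vertices and its edges. We write $\di(u,v)$ for the distance between two vertices, and for an edge $e=xy$ we put $\di(u,e)=\min\{\di(u,x),\di(u,y)\}$. A vertex $s$ {\em distinguishes} two elements if its distances to them differ. A nonempty set $S\subseteq V(G)$ is a {\em metric generator} if any two vertices are distinguished by a member of $S$. Replacing ``vertices'' by ``edges'' or by ``elements'' gives the notions of an {\em edge metric generator} and of a {\em mixed metric generator}. The {\em metric dimension} $\dim(G)$ and the {\em edge metric dimension} $\edim(G)$ are the least sizes of generators of the first two kinds. The former goes back to Slater \cite{Sl} and to Harary and Melter \cite{Ham}, and the latter to Kelenc, Tratnik and Yero \cite{KT}. Mixed generators were defined in \cite{Kek}. Surveys are given in \cite{Ku,Ti}.

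The two dimensions agree on trees. In general either one may exceed the other by any amount \cite{KT,Kn}. Let
$$c(G)=|E(G)|-|V(G)|+1$$
be the {\em cyclomatic number} of $G$. Sedlar and \v{S}krekovski showed that the two dimensions of a cactus differ by at most its number of cycles, and they conjectured the following extension.

\begin{con}\label{conj-1}{\rm (\cite{SS1})}
Every graph $G$ satisfies $|\dim(G)-\edim(G)|\le c(G)$.
\end{con}

A second problem compares a graph with its spanning trees. Adding a single edge can change the metric dimension by an arbitrarily large amount. Nevertheless, Bousquet, Deschamps, Parreau and Pelayo proved that $\dim(G)\le\dim(T)+6c(G)$ for each spanning tree $T$ of $G$. They asked whether the coefficient can be lowered to $1$, as it can for unicyclic graphs \cite{Er,Bo}.

\begin{problem}\label{prob}{\rm (\cite{Bo})}
Does $\dim(G)\le \dim(T)+c(G)$ hold for every graph $G$ and every spanning tree $T$ of $G$?
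\end{problem}

A {\em leg} at a vertex $z$ of degree at least $3$ is a component of $G-z$ which, together with $z$, induces a path starting at $z$. Let $L(G)$ be the sum of $l(z)-1$ over the vertices $z$ having $l(z)\ge 1$ legs. This is a lower bound for both dimensions, and it is attained by every tree other than a path (see \cite{SS1}). The next conjecture is due to Sedlar and \v{S}krekovski \cite{SS2}, and its first half was also asked in \cite{Bo}.

\begin{con}\label{conj-2}{\rm (\cite{SS2}; see \cite[Conjecture 1]{Ch})}
If $c(G)\ge2$, then $\dim(G)\le L(G)+2c(G)$ and $\edim(G)\le L(G)+2c(G)$.
\end{con}

Chakraborty, Foucaud and Hakanen \cite{Ch} bounded both dimensions by $\max\{L(G),1\}+2c(G)$. This gives the inequalities of Conjecture~\ref{conj-1} and Problem~\ref{prob} with $2c(G)$ in place of $c(G)$, the best general bounds known to us. It also gives Conjecture~\ref{conj-2} when $L(G)\ge1$. For leafless graphs, Conjecture~\ref{conj-2} follows from \cite{Ch} and the theorem of Chen and Ma \cite{CM} on mixed generators of $2$-connected graphs, which was refined in \cite{CM2}. The graphs that have leaves but satisfy $L(G)=0$ remained. Our main result is the following.

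\begin{thm}\label{main}
Let $H$ be a connected spanning subgraph of a graph $G$, and let $R$ be a metric generator or an edge metric generator of $H$. Then $R$ can be extended by at most $c(G)$ vertices to a set that is both a metric generator and an edge metric generator of $G$. In particular,
$$\max\{\dim(G),\edim(G)\}\le \min\{\dim(H),\edim(H)\}+c(G).$$
\end{thm}

Taking $H=G$ proves Conjecture~\ref{conj-1}, and taking $H=T$ answers Problem~\ref{prob} affirmatively. Our proof also yields Conjecture~\ref{conj-2}.

The starting point is the thread lemma of Chen and Ma \cite[Lemma 2.4]{CM}. When a long path is attached to a graph, they extend a generator by one end and the middle vertex of the path, and let an old vertex of the generator separate the two halves. We attach more general pieces, called caps, and choose the old vertex and the order of attachment so that each independent cycle costs one new vertex instead of two. The caps come from the distance levels of a root. Such levels, with their horizontal and vertical edges, were used for related bounds by Lu, Ye and Zhu \cite{Lu} and in \cite{Ch}.

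\section{Preliminaries}

A nonempty set $R\subseteq V(G)$ is an {\em anchor set} if, for every vertex $z$, it meets every component of $G-z$. Throughout this section we fix an anchor set $R$ and a root $r\in R$.

The {\em level} of an element $x$ is $h(x)=\di(r,x)$. An edge is {\em horizontal} if its ends have the same level. Otherwise it is {\em vertical}, its end of smaller level is a {\em parent} of the other end, and the latter is a {\em child} of the former. For a vertex $s$ and an element $x$, put
$$\ep_s(x)=\di(s,x)+h(x)-h(s).$$
The root distinguishes elements of different levels, and $s$ distinguishes two elements of equal level exactly when $\ep_s$ differs on them. If $x$ is a vertex, and a shortest path from $s$ to $x$ makes $a$ moves from a parent to a child and $b$ horizontal moves, then $\ep_s(x)=2a+b\ge 0$. For an edge we have
\begin{equation}\label{eq-1}
\ep_s(py)=\left\{\begin{array}{ll}
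\min\{\ep_s(p),\ep_s(y)\}, & \hbox{if $py$ is horizontal;}\\
\min\{\ep_s(p),\ep_s(y)-1\}, & \hbox{if $p$ is a parent of $y$.}
\end{array}\right.
\end{equation}

A {\em $t$-section} is a component $K$ of the subgraph induced by the vertices of level at least $t$. Let $Z(K)$ be its set of vertices of level $t$. The {\em caps} of $K$ are the following subgraphs, and they are said to have level $t$.
\begin{itemize}
\item Each horizontal edge with ends in $Z(K)$ is a {\em horizontal cap}.
\item Each $(t+1)$-section inside $K$, together with the edges joining it to $Z(K)$, is a {\em vertical cap} $Q$. We denote that $(t+1)$-section by $K_Q$.
\end{itemize}
The vertices in $N(Q)=V(Q)\cap Z(K)$ are the {\em attachments} of a cap $Q$. Every edge of level $t$ lies in exactly one cap of level $t$. Since $K$ is connected, for each partition of $Z(K)$ into two nonempty parts some cap has attachments in both parts.

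For a vertex $g$ and a nonempty vertex set $N$, let $\di(g,N)$ be the least distance from $g$ to a vertex of $N$, and let $M_g(N)$ be the set of vertices of $N$ attaining it. We say that $g$ {\em tilts} $N$ if $M_g(N)\ne N$.

\begin{lemma}\label{lem-1}
Let $K$ be a $t$-section, and let $Q$ be a vertical cap of $K$ in {\rm(ii)} and {\rm(iii)}.
\begin{enumerate}[\rm(i)]
\item If $x\in V(K)$ and $s\notin V(K)$, then $\ep_s(x)\ge2$.
\item Let $s\in V(K_Q)$ and let $z$ be a vertex of level $t$. Every child $y$ of $z$ satisfies $\ep_s(z)\le\ep_s(y)$. If $\ep_s(z)=0$, then $z$ has a child $y$ in $K_Q$ with $\ep_s(y)=0$. If $\ep_s(z)=1$, then $z$ has a child $y$ in $K_Q$ with $\ep_s(y)=1$ or a horizontal neighbor $z'$ with $\ep_s(z')=0$.
\item Let $g\notin V(K_Q)$ and $\mu=\di(g,N(Q))$. Every $y\in Z(K_Q)$ satisfies $\di(g,y)\ge\mu+1$, with equality if and only if $y$ has a parent in $M_g(N(Q))$.
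\end{enumerate}
\end{lemma}
\proof
A path can enter a section only by moving from a parent to a child. This gives (i) and (iii). The inequality in (ii) is the triangle inequality. If $\ep_s(z)\le1$, then the level never increases along a shortest path from $s$ to $z$, and the rest of (ii) follows by considering the last edge of this path.
\qed

We now describe a recursive procedure that enlarges a set $S$. It starts with $S=R$ and {\em treats} the $0$-section $G$. A section is {\em anchored} if it meets $S$ when its treatment begins. A cap $Q$ is {\em anchored} if it is vertical and $K_Q$ meets $R$. In these cases we put $M(K)=\emptyset$ and $M(Q)=\emptyset$. Every other section $K$ or cap $Q$ will be {\em guided} by a vertex $g\in S$ that tilts $Z(K)$ or $N(Q)$, and then we put $M(K)=M_g(Z(K))$ or $M(Q)=M_g(N(Q))$. A cap that is not anchored has at least two attachments, because $R$ is an anchor set.

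\medskip
\noindent{\bf Treating a cap $Q$.}
\begin{enumerate}[(C1)]
\item If $Q$ is horizontal, its end in $M(Q)$ is its {\em near end} and the other is its {\em far end}. Add the far end to $S$.
\item Suppose that $Q$ is vertical and that some $y\in Z(K_Q)$ has parents $p\in M(Q)$ and $q\notin M(Q)$. Choose one such $y$, called the {\em pivot}, and add to $S$ the vertex $y$ and all its parents except $p$ and $q$. For every other vertex of $Z(K_Q)$, add all its parents but one. Then treat $K_Q$, which is now anchored.
\item Otherwise add all parents but one of every vertex of $Z(K_Q)$, and then treat $K_Q$. If $Q$ is anchored, so is $K_Q$. If $Q$ is guided by $g$, let $g$ guide $K_Q$ as well.
\end{enumerate}
In the last case, the parents of a vertex of $Z(K_Q)$ lie all inside or all outside $M(Q)$. By Lemma~\ref{lem-1}(iii), $M(K_Q)$ consists of the vertices whose parents lie inside $M(Q)$. Every attachment of $Q$ has a child in $K_Q$, so $g$ does tilt $Z(K_Q)$.

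\medskip
\noindent{\bf Treating a section $K$.}
At each moment, let $P$ consist of the vertices of $Z(K)$ that were in $S$ when the treatment of $K$ began, together with the attachments of the caps of $K$ treated so far. First treat the anchored caps of $K$. The other caps are treated one at a time, in steps. For $g\in S$, a {\em $g$-step} considers the untreated caps $Q$ of $K$ for which $g$ tilts $N(Q)$. It selects one with $\di(g,N(Q))$ least, a horizontal one if possible, and treats it with guide $g$. While untreated caps remain, apply the first of the following rules that is applicable.
\begin{enumerate}[(R1)]
\item If an untreated horizontal cap of $K$ has an end $g\in S$, make a $g$-step.
\item If $K$ is guided by $g$ and none of its caps has been treated, make a $g$-step.
\item Make a step whose selected cap $Q$ satisfies $M(Q)\subseteq P$.
\end{enumerate}

Once the anchored caps have been treated, every vertex of $S\cap V(K)$ lies in $P$ or in $K_Q$ for a treated cap $Q$. In particular, the guide of a step lies in $K_Q$ for no untreated cap $Q$ of $K$. We record two more consequences of the rules.
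\begin{enumerate}[(P1)]
\item Just before a cap $Q$ is treated we have $M(Q)\subseteq P$, unless $Q$ is treated by (R2). If it is, then $M(Q)=M(K)\cap N(Q)$. Moreover, $Q$ is then horizontal whenever some horizontal edge joins $M(K)$ to $Z(K)\setminus M(K)$.
\item After a horizontal cap is treated by (R1), both its ends are in $S$. Suppose that a horizontal cap $pz$ with far end $z$ is treated by (R2) or (R3). Then, at the end of the run of (R1)-steps directly following it, $S$ contains every horizontal neighbor of $z$ other than $p$.
\end{enumerate}
Indeed, an (R1)-step selects a horizontal edge at $g$, so $M(Q)=\{g\}\subseteq P$ and the other end is added. In (R2), some cap has attachments both inside and outside $M(K)$, so the step is possible and the least distance is $\di(g,Z(K))$. For the last part of (P2), note that $z\notin S$ before $pz$ is treated. So a horizontal edge $zw$ treated earlier had far end $w$, while one treated later is treated in the run.

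Let $A$ be a nonempty set of vertices of one level. We say that $s$ {\em $i$-isolates} $A$ if the minimum of $\ep_s$ on $A$ equals $i$ and is attained at exactly one vertex.

\begin{lemma}\label{lem-2}
The procedure can be carried out. After a section $K$ has been treated, every nonempty $A\subseteq Z(K)$ with $A\subseteq M(K)$ or $A\cap M(K)=\emptyset$ has a vertex $s\in S\cap V(K)$ such that
\begin{enumerate}[\rm(a)]
\item $s$ $0$-isolates $A$, or
\item $A\subseteq M(K)$, $s$ $1$-isolates $A$, and $\ep_s>0$ on $M(K)$.
\end{enumerate}
\end{lemma}
\proof
We use induction on $|V(K)|$, so the lemma is available for the sections $K_Q$ inside $K$.

\medskip
\noindent{\bf Claim 1.} The conclusion holds at any moment when the anchored caps have been treated, $P=Z(K)$, and (R1) is not applicable.
\medskip

A vertex of $A\cap S$ would $0$-isolate $A$, so assume that $A\cap S=\emptyset$. Let $Q$ be the first treated cap with an attachment in $A$. Then $A$ was disjoint from $P$ just before $Q$ was treated. By (P1), either $A\cap M(Q)=\emptyset$, or $Q$ was treated by (R2), $A\subseteq M(K)$ and $A\cap N(Q)\subseteq M(Q)$.

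\medskip
\noindent{\bf Case 1.} $Q$ is horizontal.
\medskip

Its far end $z$ is in $S$, so $A$ contains its near end $p$. Hence $Q$ was treated by (R2), $A\subseteq M(K)$ and $z\notin M(K)$. By (P2), $p$ is the only neighbor of $z$ in $A$. Since $\ep_z=\di(z,\cdot)$ on $Z(K)$, (b) holds with $s=z$.

\medskip
\noindent{\bf Case 2.} $Q$ is vertical.
\medskip

Let $A'\ne\emptyset$ be the set of vertices of $K_Q$ having a parent in $A$. Each of them has exactly one parent in $A$. Indeed, $A$ avoids the added parents, and it cannot contain both of the two remaining parents of a pivot. Furthermore, $A'\cap M(K_Q)=\emptyset$ if $A\cap M(Q)=\emptyset$ or $M(K_Q)=\emptyset$, and $A'\subseteq M(K_Q)$ otherwise. Take the vertex $s\in S\cap V(K_Q)$ given by induction for $A'$. If $s$ $0$-isolates $A'$, then it $0$-isolates $A$ by Lemma~\ref{lem-1}(ii).

Otherwise $s$ satisfies (b) for $A'$ in $K_Q$. Then $Q$ was treated by (R2) and (C3), and $A\subseteq M(K)$. The children in $K_Q$ of vertices of $M(K)$ belong to $M(K_Q)$, so $\ep_s>0$ on $M(K)$ by Lemma~\ref{lem-1}(ii). By (P1), no horizontal edge joins $M(K)$ to $Z(K)\setminus M(K)$. Hence a vertex of $A$ has $\ep_s=1$ if and only if it has a child in $A'$ with $\ep_s=1$. Exactly one vertex of $A$ has such a child, so (b) holds. This proves Claim 1.

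\medskip
\noindent{\bf Claim 2.} Whenever (R3) is reached, a step as required exists.
\medskip

Suppose first that $P=Z(K)$, and take two attachments of an untreated cap. If exactly one of them is in $M(K)$, then the guide of $K$ distinguishes them. Otherwise Claim 1 gives a vertex of $S$ that does. So some step is possible, and it satisfies $M(Q)\subseteq P$.

Now let $P\ne Z(K)$. Since $P\ne\emptyset$, some untreated cap $Q_0$ has attachments $z\in P$ and $z'\notin P$. There is $s\in S\cap V(K)$ with $\ep_s(z)\le1$. This is clear if $z\in S$ or if $z$ is an end of a treated horizontal cap. Otherwise $z$ has a child $y$ in $K_Q$ for a treated cap $Q$, and we apply induction to $\{y\}$ and use Lemma~\ref{lem-1}(ii).

All vertices of $Z(K)$ with $\ep_s=0$ lie in $P$. A vertex of $Z(K)\setminus P$ with $\ep_s=1$ is joined to one of them by a horizontal edge, which is untreated. If there is such a vertex, then an $s$-step is possible and selects a cap $Q$ with $\ep_s=0$ on $M(Q)$. If there is none, then $\ep_s\ge2$ on $Z(K)\setminus P$. So $s$ tilts $N(Q_0)$, and an $s$-step selects a cap $Q$ with $\ep_s\le1$ on $M(Q)$. In both cases $M(Q)\subseteq P$, which proves Claim 2.

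\medskip
A section without caps is a single vertex and is anchored. In any other section, every vertex of $Z(K)$ is an attachment. Thus $P=Z(K)$ at the end, and Claim 1 completes the proof.
\qed

From now on $S$ denotes the final set. The procedure makes one addition for each horizontal edge and $k-1$ additions for each vertex with $k\ge 1$ parents. This is $|E(G)|-(|V(G)|-1)$ additions in total, so
\begin{equation}\label{eq-2}
|S|\le |R|+c(G).
\end{equation}

\begin{lemma}\label{lem-3}
The set $S$ is a mixed metric generator of $G$. Moreover, let $x$ be an element, $z$ a vertex and $j\ge0$ an integer. If $\di(s,x)=\di(s,z)+j$ for all $s\in S$, then $x=z$ and $j=0$.
\end{lemma}
\proof
As $r\in S$, it suffices to compare elements of one level $t$.

\medskip
\noindent{\bf Claim 1.} Any two vertices $x,x'$ of level $t$ are distinguished by $S$.
\medskip

Let $K$ be the $t$-section containing $x$. If $x'\notin V(K)$, then Lemma~\ref{lem-2} gives $s\in S\cap V(K)$ with $\ep_s(x)\le1$, whereas $\ep_s(x')\ge2$ by Lemma~\ref{lem-1}(i). If $x'\in V(K)$, then either the guide of $K$ distinguishes the pair or Lemma~\ref{lem-2} applies to $\{x,x'\}$.

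\medskip
Call a vertical edge {\em covered} if some $s\in S$ has $\ep_s=0$ at its end of larger level. All other edges, including the horizontal ones, are {\em uncovered}.

\medskip
\noindent{\bf Claim 2.} Any two edges of level $t$ in the same cap $Q$ of level $t$ are distinguished by $S$. A covered edge is distinguished from every other element.
\medskip

Let the edges be $e=py$ and $e'=p'y'$, with $y,y'\in Z(K_Q)$. If exactly one of $p,p'$ is in $M(Q)$, then the guide of $Q$ distinguishes $e$ and $e'$ by Lemma~\ref{lem-1}(iii). Assume that this is not so. If $y=y'$, then one of $p,p'$ was added to $S$, and it distinguishes the edges. If $y\ne y'$, then Lemma~\ref{lem-2} applies to $\{y,y'\}$ and gives $s$ with, say, $\ep_s(y)<\ep_s(y')$. In case (a), \eqref{eq-1} gives $\ep_s(e)=-1<\ep_s(e')$. In case (b) we have $p'\in M(Q)$, so $\ep_s(p')>0$ by Lemma~\ref{lem-1}(ii), and $\ep_s(e)=0<\ep_s(e')$.

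If $e=py$ is covered by $s$, then $\ep_s(e)=-1$ and $s\in V(K_Q)$. By \eqref{eq-1} and Lemma~\ref{lem-1}(i), all elements of level $t$ with $\ep_s=-1$ are edges of $Q$. The second assertion now follows from the first.

\medskip
\noindent{\bf Claim 3.} Let $e$ be an uncovered edge of level $t$, and let $Q$ be its cap of level $t$. Then $e$ is distinguished from every vertex. If an edge $e'\ne e$ is not distinguished from $e$, then $e'$ has an end $z\in N(Q)\setminus M(Q)$, and so its cap $Q'$ of level $t$ belongs to the same section as $Q$. If moreover $Q'$ is treated after $Q$, then both edges are horizontal and $z$ is the far end of $e$.
\medskip

We first show that $Q$ has a guide $g$, and that for $\mu=\di(g,N(Q))$ and some $s\in S\cap V(Q)$,
\begin{equation}\label{eq-3}
\di(g,e)=\mu,\quad \ep_s(e)=0,\quad
\{x\in V(G): h(x)=t,\ \ep_s(x)=0\}\subseteq N(Q)\setminus M(Q).
\end{equation}
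If $e$ is horizontal, take its far end as $s$. If $e=py$ with $y\in Z(K_Q)$, then (b) of Lemma~\ref{lem-2} must hold for $\{y\}$, and we take the vertex $s$ given there. In that case $y\in M(K_Q)$ and $p\in M(Q)$, and \eqref{eq-3} follows from \eqref{eq-1} and Lemma~\ref{lem-1}(ii),(iii).

By \eqref{eq-3}, $s$ or $g$ distinguishes $e$ from any vertex of level $t$. Now let $e'$ be as stated, so that $\ep_s(e')=0$ and $\di(g,e')=\mu$. By Claim 2, $Q'\ne Q$. If $e'$ is vertical, then $\ep_s\ge2$ at its end of level $t+1$, by Lemma~\ref{lem-1}(i). So in any case $e'$ has an end $z$ of level $t$ with $\ep_s(z)=0$, and $z\in N(Q)\setminus M(Q)$. As $\di(g,z)>\mu$, the other end $w$ of $e'$ has $\di(g,w)=\mu$.

Suppose that $Q'$ was untreated when the $g$-step selected $Q$. If $e'$ were vertical, then Lemma~\ref{lem-1}(iii) would give $\di(g,N(Q'))<\mu<\di(g,z)$, contrary to the selection of $Q$. So $Q'=zw$ is a horizontal cap tilted by $g$, at distance $\mu$ from $g$. Horizontal caps are preferred, so $Q$ is horizontal too, and $z$ is its far end. This proves Claim 3.

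\medskip
By the three claims, two undistinguished elements would be horizontal edges $e=pz$ and $e'=wz$, where $z$ is the far end of $e$. By (P2), $S$ contains $p$ or $w$, and each of these vertices distinguishes $e$ and $e'$. Hence $S$ is a mixed metric generator.

For the last assertion, taking $s=r$ gives $h(x)=h(z)+j$. Thus $\ep_s(x)=\ep_s(z)+2j\ge2j$ for all $s\in S$. On the other hand, Lemma~\ref{lem-2} for a single vertex, together with \eqref{eq-1}, gives $s\in S$ with $\ep_s(x)\le1$. Therefore $j=0$, and then $x=z$.
\qed

For spanning trees we need to save one more vertex. This is possible because vertices no longer have to be distinguished from edges.

\begin{lemma}\label{lem-4}
Suppose that $R=\{r,v\}$ with $r\ne v$. Then some set of at most $c(G)+1$ vertices, one of which is $r$, is both a metric generator and an edge metric generator of $G$.
\end{lemma}
\proof
By \eqref{eq-2} and Lemma~\ref{lem-3}, we may assume that $|S|=c(G)+2$. So every addition put a new vertex into $S$. Let $Q^*$ be the cap whose treatment begins last in the whole procedure. We choose a vertex $s^*\in S\setminus\{r\}$ as follows.

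If $Q^*$ is vertical, then $K_{Q^*}$ has no caps, so it is a single vertex $s^*$ and is anchored. Hence $s^*$ is the pivot of $Q^*$, or $s^*=v$. Each cap $Q$ with $s^*\in V(K_Q)$ is the last cap of its section. If $s^*=v$, then it is also the only anchored cap of its section, and hence the first. In that case there are no other caps, and no guides are used.

If $Q^*$ is horizontal, consider the last cap of its section that is not treated by (R1). If this cap exists and is horizontal, call it $F$. Otherwise put $F=Q^*$. Let $s^*$ be the far end of $F$. All caps after $F$ are horizontal caps of the same section, treated by (R1).

Put $S'=S\setminus\{s^*\}$. Call a cap {\em late} if it is a vertical cap $Q$ with $s^*\in V(K_Q)$, or if it is $F$ or comes after $F$. The late caps of one level are the last caps of one section. Every other cap is completely treated before $s^*$ is added. The guides of sections, of vertical caps and of caps that are not late belong to $S'$, as do all parents added in (C2) and (C3). By its definition, $F$ does not belong to a run of (R1)-steps directly following a horizontal cap treated by (R2) or (R3). Therefore
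\begin{equation}\label{eq-4}
\hbox{(P2) holds with $S'$ in place of $S$ for horizontal caps that are not late.}
\end{equation}

\noindent{\bf Claim.} The conclusion of Lemma~\ref{lem-2} holds with $S'$ in place of $S$ if $s^*\notin V(K)$ or $|A|\ge2$.
\medskip

The first case is immediate. For the second, use induction on $|V(K)|$ and follow the proof of Claim 1 in Lemma~\ref{lem-2}. We may assume that $s^*\in V(K)$ and $A\cap S'=\emptyset$. Since $K\ne\{s^*\}$, the vertices initially in $P$ belong to $S'$. Let $Q$ be the first cap of $K$ with an attachment in $A$. If $Q$ is not late, then that proof applies unchanged, by \eqref{eq-4}. If $Q$ is late, then $A$ consists of attachments of late caps.

Suppose that $Q$ is late and vertical. It is then the only late cap of $K$, so $A\subseteq N(Q)$. Every vertex of $A$ has a child in $A'$, and every vertex of $A'$ has exactly one parent in $A$. Thus $|A'|\ge2$, and Case 2 of that proof applies by induction.

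Suppose that $Q$ is late and horizontal. All ends of late horizontal caps are in $S$, except possibly the near end $p$ of $F$. Hence $A=\{p,s^*\}$ and $Q=F$. By (P1), $F$ was treated by (R2). But then $p\in M(K)$ and $s^*\notin M(K)$, contrary to the assumption on $A$. This proves the claim.

\medskip
We now go through the proof of Lemma~\ref{lem-3} with $S'$, defining covered edges with respect to $S'$. Claim 1 there remains valid, since at least one of two different $t$-sections avoids $s^*$. So $S'$ is a metric generator. Claim 2 remains valid because it applies Lemma~\ref{lem-2} only to pairs. Claim 3 remains valid when $Q$ is not late.

Suppose that $S'$ does not distinguish two edges $e$ and $e'$. They are then uncovered and lie in different caps of their common level. Neither has both ends in $S'$, since such an edge is the only one at distance $0$ from both of these vertices.

If both caps are late, then both edges are horizontal and contain $s^*$. One of them comes after $F$, so its other end is in $S'$, and that end distinguishes them. Thus one of the caps is not late. By Claim 3 the two caps belong to the same section, and the earlier one, say that of $e$, is not late. Claim 3 now gives $e=pz$ and $e'=wz$, both horizontal, where $z$ is the far end of $e$. By \eqref{eq-4}, $S'$ contains $p$ or $w$, a contradiction. Hence $S'$ is also an edge metric generator.
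\qed

\section{Proof of the Main Result}

In this section we prove Theorem~\ref{main} and Conjecture~\ref{conj-2}, and then show that Theorem~\ref{main} is sharp. Let $R\subseteq V(G)$ be nonempty. For a vertex $z$, let $W_z$ be the union of the vertex sets of the components of $G-z$ that avoid $R$, and put $G_z=G[W_z\cup\{z\}]$. We call $R$ {\em admissible} if every $G_z$ has a Hamiltonian path starting at $z$.

\begin{thm}\label{adm}
Every admissible set $R$ can be extended by at most $c(G)$ vertices to a set that is both a metric generator and an edge metric generator of $G$.
\end{thm}
\proof
Choose an inclusion-minimal set $C$ with $R\subseteq C\subseteq V(G)$ such that each component of $G-C$ has exactly one neighbor in $C$. No path between vertices of $C$ leaves $C$, so $G[C]$ is connected and has the same distances as $G$. If a component $D$ of $G[C]-z$ avoided $R$, then $C\setminus V(D)$ would contradict minimality. Thus $R$ is an anchor set of $G[C]$. Let $S_0\supseteq R$ be the set constructed for $G[C]$ in Section~2.

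Let $X$ be the set of vertices of $C$ having a neighbor outside $C$. By admissibility, each nonempty $W_z$ induces a connected graph. So the components of $G-C$ are the graphs $G[W_z]$ with $z\in X$, and
$$c(G)=c(G[C])+\sum_{z\in X}c(G_z).$$
For $z\in X$, the two ends of a Hamiltonian path of $G_z$ starting at $z$ form an anchor set of $G_z$. Lemma~\ref{lem-4}, with root $z$, gives a metric and edge metric generator $S_z$ of $G_z$ with $z\in S_z$ and $|S_z|\le c(G_z)+1$. Put
$$S=S_0\cup\bigcup_{z\in X}(S_z\setminus\{z\}).$$
Then $|S|\le|R|+c(G)$ by \eqref{eq-2}.

For an element $x$ of $G_z$ with $z\in X$, put $\pi(x)=z$. For a vertex $x\in C$, put $\pi(x)=x$. In both cases
\begin{equation}\label{eq-5}
\di(s,x)=\di(s,\pi(x))+\di(\pi(x),x)\quad\hbox{for all $s\in S_0$.}
\end{equation}
Suppose that $S$ does not distinguish two vertices, or two edges, $x\ne x'$. By Lemma~\ref{lem-3} they are not both edges of $G[C]$. By \eqref{eq-5} and the last assertion of that lemma, neither of them is an edge of $G[C]$. The same assertion, applied to $\pi(x)$ and $\pi(x')$, shows that $\pi(x)=\pi(x')=z$ and $\di(z,x)=\di(z,x')$ for some $z$. Hence $z\in X$, and $x,x'$ are elements of $G_z$ that no vertex of $S_z$ distinguishes. Distances in $G_z$ agree with those in $G$, so this is a contradiction.
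\qed

\noindent{\em Proof of Theorem~\ref{main}.}
By Theorem~\ref{adm}, it suffices to show that $R$ is admissible in $G$. We use a standard observation on cut-vertices (cf.\ \cite{Ch}). Fix a vertex $z$, let $W$ be the union of the vertex sets of the components of $H-z$ that avoid $R$, and put $J=H[W\cup\{z\}]$. For $s\in R$ and an element $x$ of $J$, the distances in $H$ satisfy
$$\di_H(s,x)=\di_H(s,z)+\di_H(z,x).$$
So $J$ has at most one vertex, or at most one edge, at each distance from $z$. The second alternative implies the first, because every vertex at distance $j\ge1$ has an edge to a vertex at distance $j-1$. Thus $J$ is a path starting at $z$.

The vertex set of each component of $G-z$ is a union of vertex sets of components of $H-z$. Therefore $W_z=\emptyset$ or $W_z=W$. In the latter case $J$ is a Hamiltonian path of $G_z$ starting at $z$. Hence $R$ is admissible.
\qed

\noindent{\em Proof of Conjecture~\ref{conj-2}.}
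Obtain $G_0$ from $G$ by deleting leaves until none is left. If $G_0$ is $2$-connected, let $R_0$ consist of two of its vertices. Otherwise let $R_0$ contain, from each end-block of $G_0$, one vertex that is not a cut-vertex of $G_0$. Then $R_0$ is an anchor set of $G_0$. Each end-block contains a cycle and $c(G)\ge2$, so $|R_0|\le c(G)$. Let $R_1$ contain the leaves of all legs but one at each vertex having legs. Put $R=R_0\cup R_1$, so that $|R|\le L(G)+c(G)$.

For any vertex $z$, a component of $G-z$ that meets $G_0$ also meets $R_0$. Thus $W_z$ avoids $G_0$, and $G_z$ is a tree. If $W_z$ contained a vertex of degree at least $3$, then such a vertex farthest from $z$ would have two legs inside $W_z$, and one of them would meet $R_1$. So each component of $G[W_z]$ is a path hanging from $z$ by an end. Two such components would be legs at $z$ that both avoid $R_1$, which is impossible. Hence $G_z$ is a path starting at $z$, and $R$ is admissible. By Theorem~\ref{adm}, both dimensions are at most $L(G)+2c(G)$.
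\qed

Finally, the following graphs attain the bound of Conjecture~\ref{conj-1} with either sign, and the bound of Problem~\ref{prob} for all spanning trees at once.

\begin{example}{\rm
Let $k\ge1$. Take a long path, attach two leaves to each of its ends, and choose $k$ disjoint subpaths avoiding the ends. Modify all of them in one of the three ways below, so that $c(G)=k$. A generator of either kind contains a leaf at each end. Fix such leaves $u$ and $v$, and put $\sigma(x)=\di(u,x)+\di(v,x)-\di(u,v)$.
\begin{enumerate}[(1)]
\item Each subpath is an edge $ab$. Add a common neighbor $w$ of $a$ and $b$, and a leaf $a'$ at $a$. Then $\sigma$ is $0$ on the vertices of the shortest $u,v$-path, $1$ on the vertices $w$, and $2$ on the remaining leaves. Vertices with equal $\sigma$ are distinguished by $u$, so $\dim(G)=2$. The edges $aw$ and $aa'$ are distinguished only by $w$ and $a'$, so $\edim(G)\ge k+2$.
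\item Each subpath is $amb$. Add a path $aw_1w_2w_3b$ and a leaf $m'$ at $m$. Then $\sigma$ is $-1$ on the edges of the shortest $u,v$-path, $1$ on the edges $w_1w_2$ and $w_2w_3$, and $0$ on all other edges. Edges with equal $\sigma$ are distinguished by $u$, so $\edim(G)=2$. The vertices $w_2$ and $m'$ can be distinguished only by one of $m,m',w_1,w_2,w_3$, so $\dim(G)\ge k+2$.
\item Each subpath is $amb$. Add a second common neighbor $m'$ of $a$ and $b$. Only $m$ and $m'$ distinguish these two vertices, so $\dim(G)\ge k+2$. Every spanning tree $T$ has $\dim(T)=L(T)=2$.
\end{enumerate}
By Theorem~\ref{main}, each of these three lower bounds is an equality.}
\end{example}

\end{document}
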